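\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}

\title{Planar links of surface singularities and reduced fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghiggini, Golla and Plamenevskaya showed that the contact link of a normal surface singularity is planar exactly when the singularity is rational with reduced fundamental cycle.
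We give a short proof which uses neither Wendl's theorem on planar fillings, nor Lefschetz fibrations, nor the combinatorics of lattices.
Once the minimal resolution is capped off, a single closed holomorphic curve contains the whole exceptional divisor, and one application of the adjunction inequality shows that this curve is a reduced tree of spheres.
\end{abstract}

\maketitle

\section{Introduction and background}

By Giroux's work~\cite{Gi}, every closed co-oriented contact 3-manifold is supported by an open book. The contact structure is called \emph{planar} if the pages can be taken to have genus zero.
Etnyre~\cite{Etn} found the first non-planar examples by showing that planarity restricts the topology of symplectic fillings.

Singularity theory supplies contact manifolds for which planarity is completely understood.
Let $(\Sigma,0)\subset(\CC^d,0)$ be a normal surface singularity.
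Its \emph{link} $Y$ is the intersection of $\Sigma$ with a small sphere about the origin, and the complex lines tangent to $Y$ form the \emph{canonical} contact structure $\xi$.
The purpose of this paper is to give a simpler proof of the following results of Ghiggini, Golla and Plamenevskaya~\cite[Theorems 1.1 and 1.2]{GGP}.
The second is the main one, and the first will be deduced from it.

\begin{theorem}\label{hyper}
Among isolated surface singularities in $\CC^3$, those whose canonical contact structure is planar are exactly the $A_n$-singularities.
\end{theorem}

\begin{theorem}\label{main}
A normal surface singularity has planar canonical contact structure if and only if it is rational with reduced fundamental cycle.
\end{theorem}

The condition in Theorem~\ref{main} says that the exceptional divisor of some resolution is a tree of spheres in which each sphere $E_v$ has at most $-E_v\cdot E_v$ neighbors; see Section~\ref{normal}.
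That it is sufficient goes back to Sch\"onenberger~\cite{Scho} and N\'emethi--Tosun~\cite{NT}.
We include a proof along the lines of~\cite{NT}, which shows that the planar open book can be taken to be a Milnor open book.
The substance of the theorem is that the condition is necessary.

Our argument for necessity runs as follows.
Capping the planar pages with disks embeds the minimal resolution in a closed symplectic manifold, in which the capped pages are spheres of square zero.
Some holomorphic curve $C$ in the class of these spheres meets the exceptional divisor $E$, and must then contain it.
By Stokes' theorem, every other component of $C$ crosses a surface whose total intersection with $C$ is $1$.
So multiple components can only lie in $E$, and adjunction rules them out there.
The only property of the region between the resolution and the cap that matters is exactness, so we also obtain the following (compare~\cite[Corollary 1.4]{GGP} and Remark~\ref{exactness}).

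\begin{cor}\label{cobordism}
If there is an exact symplectic cobordism whose concave end is the link of a normal surface singularity and whose convex end is planar, then the link is planar as well.
\end{cor}

Let us compare this with the earlier proof.
The argument in~\cite{GGP} starts from the theorems of Wendl~\cite{We} and Niederkr\"uger--Wendl~\cite{NW}, which use foliations by punctured holomorphic curves to deform any minimal filling to a planar Lefschetz fibration.
It expresses the intersection form and the first Chern class through vanishing cycles, excludes symplectic surfaces of positive genus, and describes the classes of symplectic spheres.
It then treats separately non-minimal good resolutions, components of positive genus, cycles in the graph, and vertices with too many neighbors.
The recent characterization of sandwiched singularities by Beke and Plamenevskaya~\cite{BP} follows a similar route, through nearly Lefschetz fibrations and lattice embeddings.
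Here no structure theorem for fillings is needed.
From the theory of holomorphic curves we take only positivity of intersections, adjunction, and the existence of one closed curve through one point, as provided by the work of Gromov and McDuff~\cite{Gr,McD}.
The four cases above are all settled by the single inequality~\eqref{key}.
The remaining results of~\cite{GGP}, on arbitrary fillings and on fundamental groups, are neither used nor reproved.

Several ingredients are borrowed.
The cap is due to Eliashberg~\cite{El}, and Etnyre~\cite{Etn} combined it with McDuff's work to obstruct planarity.
It was developed further by Gay--Stipsicz~\cite{GS} and by Wendl~\cite{We-cob}, who made the cocores of the handles symplectic and used the cap to replace punctured curves by closed ones in other problems.
Making a given configuration holomorphic in a capped filling is a familiar device in the classification of fillings~\cite{McD,OO,Li}.
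Reducible curves in nef classes of genus zero were studied in general by Li and Zhang~\cite{LZ}, whose results we do not need.
What appears to be new is the control of multiplicities in Steps 2 and 3 of the proof of Theorem~\ref{main}.

\subsubsection*{Organization:}
Section~\ref{caps} lists the facts about holomorphic curves that we use and constructs the cap.
Theorem~\ref{main} and Corollary~\ref{cobordism} are proved in Section~\ref{normal}, and Theorem~\ref{hyper} in Section~\ref{hypersurface}.

\section{Closed holomorphic curves and planar caps}\label{caps}

Let $(X,J)$ be an almost complex 4-manifold and put $K=-c_1(TX,J)$.
An \emph{irreducible curve} is the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface.
A \emph{curve} is a finite sum $\sum m_jC_j$ of distinct irreducible curves with integer multiplicities $m_j\ge1$. It is \emph{connected} if $\bigcup C_j$ is connected.
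We use the same symbol for a curve and its homology class.
We need three classical facts.

\begin{itemize}
\item[(P)] \emph{Positivity.} Two $J$-holomorphic curves, closed or not, with no open piece in common meet in isolated points. Each point contributes at least $1$ to their intersection number, and contributes exactly $1$ only if the intersection is transverse.
\item[(A)] \emph{Adjunction.} An irreducible curve $A$ satisfies $A\cdot A+K\cdot A\ge-2$, with equality if and only if $A$ is an embedded sphere.
\item[(E)] \emph{Existence.} Let $(X,\omega)$ be a closed connected symplectic 4-manifold, and let $F$ be the class of an embedded symplectic sphere with $F\cdot F=0$. For every $\omega$-tame $J$, every point of $X$ lies on a connected curve in the class $F$.
\end{itemize}

For (P) and (A), see~\cite[Section 2.6 and Appendix E]{MS}.
For (E), see~\cite{McD} or~\cite[Chapters 6 and 7]{We-book}.
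It holds because the Gromov--Witten invariant counting spheres of class $F$ through a point is non-zero: when the given sphere is made holomorphic, it is automatically regular, and by (P) no other curve of class $F$ meets it.
By Gromov compactness, $J$ need not be generic in~(E).

A \emph{tree of spheres} is a union of embedded holomorphic spheres, with only transverse double points, whose dual graph is a tree.

\begin{lemma}\label{tree}
If $R=C_1+\dots+C_k$ is a connected curve with all multiplicities equal to $1$, then $R\cdot R+K\cdot R\ge-2$. Equality holds if and only if $R$ is a tree of spheres.
\end{lemma}

\begin{proof}
The graph with $C_j\cdot C_l$ edges between $j$ and $l$, for $j\neq l$, is connected by (P), so it has at least $k-1$ edges. By (A),
\[
R\cdot R+K\cdot R=\sum_j(C_j\cdot C_j+K\cdot C_j)+2\sum_{j<l}C_j\cdot C_l\ \ge\ -2k+2(k-1).
\]
Equality means that each $C_j$ is an embedded sphere and that the graph is a tree. A tree has no double edges or triangles, so there are then no tangencies or triple points.
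\end{proof}

The next proposition describes the cap of~\cite{El,Etn,We-cob}. We build it by explicit formulas, so that the properties we need can be read off.

\begin{prop}\label{cap}
Let $(Y,\xi)$ be a planar contact manifold. There is a compact connected symplectic manifold $(V,\omega)$ with boundary $Y$ and a tame almost complex structure $J$, whose interior contains a closed subset $N\cong S^2\times\DD$ and oriented spheres $S_1,\dots,S_n$, such that:
\begin{itemize}
\item[(a)] the spheres $S^2\times\{z\}\subset N$ are $J$-holomorphic, and we call their class $F$;
\item[(b)] $S_i\cdot F=1$, and $S_i\setminus N$ is a $J$-holomorphic open disk with its complex orientation;
\item[(c)] outside $N\cup\bigcup S_i$ we have $\omega=d\mu$, where $\mu$ restricts to a contact form for $\xi$ on $Y$ and its Liouville vector field points into $V$ there.
\end{itemize}
\end{prop}

\begin{proof}
Cap the page with disks, and view the monodromy as a diffeomorphism $\phi$ of $S^2$ which is the identity near disjoint closed disks $\Delta_1,\dots,\Delta_n$ with centers $p_1,\dots,p_n$.
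On $\Delta_i$ take polar coordinates $(r,-t)$ with $r\le2$, and put $s=3-r^2/2\in[1,3]$. Then $ds\wedge dt$ is a smooth positive area form on $\Delta_i$.
Let $\theta\colon M\to\RR/2\pi\ZZ$ be the mapping torus of $\phi$.
As in~\cite{TW}, choose a 1-form $\lambda_0$ on $S^2\setminus\{p_1,\dots,p_n\}$ with $d\lambda_0>0$ and with $\lambda_0=s\,dt$ on the disks.
Linear interpolation between $\lambda_0$ and $\phi^*\lambda_0$ gives a 1-form $\lambda$ on $M\setminus\bigcup(\{p_i\}\times S^1)$, equal to $s\,dt$ over the disks.
Its differential extends to a closed 2-form $\sigma$ on $M$ which is positive on the fibers.

Let $\rho$ be the second coordinate on $M\times(0,\infty)$. Enlarge this manifold to
\[
Q=\bigl(M\times(0,\infty)\bigr)\cup\bigcup_i\bigl(\operatorname{int}\Delta_i\times\CC\bigr)
\]
by identifying $(\theta,\rho)$ with $\sqrt{2\rho}\,e^{i\theta}\in\CC$, and set
\[
\omega=\sigma+d\rho\wedge d\theta,\qquad \mu=\lambda+\rho\,d\theta .
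\]
Then $\omega$ is symplectic on $Q$, and $\omega=d\mu$ away from the planes $L_i=\{p_i\}\times\CC$.

\emph{The boundary.}
Fix $c\ge1$ so large that $(\lambda+c\,d\theta)\wedge\sigma$ is a positive multiple of $d\theta\wedge\sigma$ outside the solid tori $\operatorname{int}\Delta_i\times S^1$.
Let $h(s)$ be a smooth non-increasing function which equals $c$ near $s=1$ and equals $2-s$ for $s\ge3/2$. Extend it by $c$ to all of $Q$.
The Liouville field of $\mu$ points into the region $\{\rho\ge h\}$ along its boundary.
Away from the disks this is the choice of $c$.
Over the disks the field is $s\partial_s+\rho\partial_\rho$, and on $\{\rho=h\}$ it differentiates $\rho-h$ to $h-sh'>0$.
So $\mu$ is a contact form on $\{\rho=h\}$.
This hypersurface carries the given open book, with fibration $\theta$ and binding $\{s=2,\ \rho=0\}$.
Since $d\mu$ is positive on the pages and $\mu$ is positive on the binding, it is contactomorphic to $(Y,\xi)$, by the uniqueness of the contact structure supported by an open book~\cite{Gi}.

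\emph{The end $\rho\to\infty$.}
An orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity~\cite{Sm}, so $M\cong S^2\times S^1$ as a bundle.
Hence $\sigma=\sigma_0+d\beta$ for an area form $\sigma_0$ on $S^2$ and a 1-form $\beta$ on $M$.
On $\{\rho\ge c+2\}$, replace $\omega$ by
\[
\sigma_0+d(\chi\beta)+d\rho\wedge d\theta=(1-\chi)\sigma_0+\chi\sigma+d\rho\wedge(d\theta+\chi'\beta),
\]
where the cutoff function $\chi(\rho)$ decreases from $1$ to $0$.
This form is positive on the spheres, and it is symplectic if $|\chi'|$ is small.
For large $\rho$ it is a product form on $S^2\times(\text{cylinder})$, so we can truncate the cylinder and close it with a disk.
This turns $\{\rho\ge h\}$ into a compact manifold $V$, and $\{\rho\ge c+1\}$ into $N\cong S^2\times\DD$.

Since $S^2$ is simply connected, each disk $L_i\cap\{\rho\le c+1\}$ can be completed to a sphere $S_i$ by a section of $N\to\DD$. Then $S_i\cdot F=1$, and (c) holds.
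The planes tangent to the sphere fibers and to the disks $\Delta_i\times\{w\}$ form a symplectic subbundle of $TV$.
Choose an $\omega$-compatible $J$ preserving this subbundle and its $\omega$-orthogonal complement.
The disks $S_i\setminus N$ are tangent to the complement, because $\omega$ is a product form near them. This gives (a) and (b).
\end{proof}

\section{Links of normal surface singularities}\label{normal}

We first fix notation; see~\cite{Nem} for background.
We assume that $0$ is a singular point of $\Sigma$, since at a smooth point both conditions of Theorem~\ref{main} hold trivially.
Let $\pi\colon W\to\Sigma\cap B$ be a resolution, where $B\subset\CC^d$ is a small closed ball, so that $\partial W=Y$.
Let $E=\sum E_v$ be the reduced exceptional divisor.
It is connected, its intersection form is negative definite, and $W$ deformation retracts onto it.
The map $\pi$ is projective, so $W$ is K\"ahler.

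On the \emph{minimal} resolution no $E_v$ is an embedded sphere of square $-1$. Since $E_v\cdot E_v\le-1$, it follows from (A) that
\begin{equation}\label{nef}
K\cdot E_v\ge0\quad\text{for all }v.
\end{equation}
We do not assume that the minimal resolution has smooth components or normal crossings.

The \emph{fundamental cycle} $Z$ is the smallest divisor $Z\ge E$ supported on $E$ with $Z\cdot E_v\le0$ for all $v$.
Artin~\cite{Ar} proved that the singularity is rational if and only if $Z\cdot Z+K\cdot Z=-2$.
He also showed that in this case the maximal ideal $\mathfrak m$ satisfies $\mathfrak m\OO_W=\OO_W(-Z)$, and the embedding dimension is $1-Z\cdot Z$.
In view of Lemma~\ref{tree}, this explains the following terminology, which agrees with that of~\cite{GGP}.

\begin{definition}\label{reduced}
The singularity is \emph{rational with reduced fundamental cycle} if, for some resolution, $E$ is a tree of spheres and $E\cdot E_v\le0$ for all $v$.
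\end{definition}

For a tree of spheres, $E\cdot E_v$ is the sum of $E_v\cdot E_v$ and the valence of $v$. In the language of~\cite{GGP}, the inequalities therefore say that there are no bad vertices.

\begin{lemma}\label{closed}
Suppose that $\xi$ is planar, and let $V$ be the cap of Proposition~\ref{cap}.
Then $W$ and $V$ embed disjointly in a closed connected symplectic $4$-manifold $X$, with a tame $J$ extending their almost complex structures, in such a way that every irreducible curve disjoint from $N\cup\bigcup S_i$ is a component of $E$.
\end{lemma}

\begin{proof}
On $W$, let $\mu$ be the pullback of the form $\frac12\sum(x_k\,dy_k-y_k\,dx_k)$ on $\CC^d$.
It restricts to a contact form for $\xi$ on the convex boundary $Y$, and for every non-zero tangent vector $u$,
\begin{equation}\label{semipositive}
d\mu(u,Ju)\ge0,\quad\text{with strict inequality away from }E.
\end{equation}
Multiply the forms on $V$ by a large constant, and join $W$ to $V$ by a piece of the symplectization of $(Y,\xi)$ so that the 1-forms match.
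Extend $J$ tamely over this piece.
We obtain a closed manifold $X$, and a 1-form $\mu$ satisfying~\eqref{semipositive} on $U=X\setminus(N\cup\bigcup S_i)$.
By Stokes' theorem, $d\mu$ integrates to zero over any irreducible curve in $U$. By~\eqref{semipositive}, such a curve lies in $E$.

The form $d\mu$ extends over $V$ as $\omega$, and it remains to make it non-degenerate along $E$.
The intersection form of $W$ is non-degenerate, so the restriction $H^2(W;\RR)\to H^2(Y;\RR)$ is zero.
A K\"ahler form on $W$ is therefore exact on a collar of $Y$, and cutting off a primitive gives a closed form $\eta$ which is K\"ahler near $E$ and vanishes near $Y$.
For small $\delta>0$, the closed form $d\mu+\delta\eta$ tames $J$ on all of $X$, and so it is symplectic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\xi$ is planar. Let $W$ be the minimal resolution, and take $X$ and $J$ from Lemma~\ref{closed}.
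The spheres in $N$ are embedded, pairwise disjoint, and disjoint from $E$, so
\begin{equation}\label{fiber}
F\cdot F=0,\qquad K\cdot F=-2,\qquad F\cdot E_v=0\quad\text{for all }v.
\end{equation}
By (E), there is a connected curve $C=\sum m_jC_j$ in the class $F$ through a point of $E$.

\smallskip
\emph{Step 1: $C$ contains $E$ and avoids $N$.}
Since $C\cdot E_v=0$, any $E_v$ that meets $C$ is a component of $C$, by (P).
As $E$ is connected, every $E_v$ is a component of $C$.
Now let $A$ be one of the spheres $S^2\times\{z\}\subset N$.
The numbers $m_j\,A\cdot C_j$ are non-negative and add up to $F\cdot F=0$, so each $C_j$ is either equal to $A$ or disjoint from it.
As $C$ is connected and contains $E$, it is disjoint from $A$.

\smallskip
\emph{Step 2: components outside $E$ have multiplicity one.}
Suppose that $C_j\not\subset E$. By Step 1 and Lemma~\ref{closed}, $C_j$ meets some $S_i$.
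All intersections of $C$ with $S_i$ lie in the holomorphic disk $S_i\setminus N$.
No component of $C$ shares an open piece with this disk, since by unique continuation it would contain the disk and so reach $N$.
Thus (P) applies, and gives $m_j\le C\cdot S_i=1$.

\smallskip
\emph{Step 3: $C$ is a reduced tree of spheres.}
Write $C=R+D$, where $R=\sum C_j$. By Step 2, $D$ is a non-negative combination of the $E_v$.
The class of $R$ is $F-D$, so Lemma~\ref{tree} and~\eqref{fiber} give
\begin{equation}\label{key}
-2\ \le\ R\cdot R+K\cdot R\ =\ -2+D\cdot D-K\cdot D.
\end{equation}
Here $K\cdot D\ge0$ by~\eqref{nef}, and $D\cdot D<0$ unless $D=0$.
Hence $D=0$ and equality holds in~\eqref{key}. By Lemma~\ref{tree}, $C=R$ is a tree of spheres.

\smallskip
The connected subcurve $E$ of $C$ is then a tree of spheres too.
Since $C-E$ contains no $E_v$, we have $E\cdot E_v\le C\cdot E_v=0$ for all $v$.
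So the singularity is rational with reduced fundamental cycle.

\smallskip
For the converse we follow~\cite{NT}. Take a resolution as in Definition~\ref{reduced}.
Then $Z=E$ and the singularity is rational, so by Artin's theorem the coordinate functions of $\CC^d$ generate the line bundle $\OO_W(-E)$.
By Bertini's theorem, a generic linear function $f$ satisfies $\operatorname{div}(f\circ\pi)=E+H$, where $H$ is reduced and meets $E$ transversely at smooth points.
After shrinking $B$, the curve $H$ is a disjoint union of smooth disks, each meeting $E$ once.
In particular $f$ has an isolated singularity at $0$, and so its Milnor open book, given by $\arg f$ on $Y$, supports $\xi$~\cite[Theorem 3.9]{CNPP}.
The page of this open book is diffeomorphic to the Milnor fiber $\{f\circ\pi=\varepsilon\}\subset W$, for small $\varepsilon\ne0$.
This fiber is obtained by smoothing the nodes of $E+H$, which is a reduced tree of spheres and disks. It therefore has genus zero.
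\end{proof}

\begin{proof}[Proof of Corollary~\ref{cobordism}]
By definition, the symplectic form of an exact cobordism has a global primitive which restricts to contact forms on the two ends.
Let $V$ be the cap of the convex end.
In the proof of Lemma~\ref{closed}, insert the cobordism between $W$ and $V$, again rescaling and using pieces of symplectizations.
The form $\mu$ extends across the cobordism, so the conclusion of the lemma still holds.
Steps 1--3 show that the singularity is rational with reduced fundamental cycle, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}\label{exactness}
Corollary 1.4 of~\cite{GGP} is phrased for strong cobordisms, but exactness cannot be dropped.
Blow up an interior point of a strong filling of a planar link. Then blow up a point of the new curve, the intersection of the two curves, a general point of the third curve, and a general point of the fourth.
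The first four curves form a negative definite tree in which a $(-2)$-sphere has three neighbors; this tree also appears in~\cite[Section 2]{GGP}.
After a small perturbation, it has a convex neighborhood bounded by the corresponding contact link~\cite{PS}, which is not planar by Theorem~\ref{main}.
The complement of this neighborhood is a strong cobordism to the planar link we started with.
\end{remark}

\section{Links of hypersurface singularities}\label{hypersurface}

It remains to see which of the singularities in Theorem~\ref{main} embed in $\CC^3$.

\begin{proof}[Proof of Theorem~\ref{hyper}]
An isolated surface singularity in $\CC^3$ is normal and has embedding dimension $3$.
Suppose that its link is planar. The proof of Theorem~\ref{main} shows that, on the minimal resolution, $E$ is a tree of spheres and $Z=E$.
Artin's formula for the embedding dimension gives $E\cdot E=-2$, and then $K\cdot E=0$ by Lemma~\ref{tree}.
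By~\eqref{nef}, every $K\cdot E_v$ vanishes, so every $E_v$ has square $-2$.
The inequality $E\cdot E_v\le0$ now says that each vertex has valence at most $2$.
So $E$ is a chain of $(-2)$-spheres, which characterizes the singularities of type $A_n$~\cite{Ar}.
Conversely, such a chain satisfies Definition~\ref{reduced}, so the link of an $A_n$-singularity is planar.
\end{proof}

\end{document}
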